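\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ri}{{\rm ri\,}}
\newcommand{\cl}{{\rm cl\,}}
\newcommand{\conv}{{\rm conv\,}}
\newcommand{\dfc}{{\rm def}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\E}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\Q}{\mathsf Q}
\newcommand{\m}{\mathsf m}
\newcommand{\F}{\mathscr F}
\newcommand{\X}{\mathscr X}
\newcommand{\Z}{\mathscr Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Lower bounds of martingale measure densities]{Lower bounds of martingale measure densities: all exponents and general semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
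We ask when a $d$-dimensional price process $S$ has a martingale measure whose density dominates a multiple of a given random variable $f$. For the $N$-period model with $S\in L^p$ and densities in $L^q$, $1/p+1/q=1$, we give a recursive criterion for every $p\in[1,\infty]$. The known multi-period criterion covers $p=\infty$. For $1<p<\infty$ our recursion carries a concave function, and we prove that no finite collection of continuous statistics can replace it. For $q=1$ we solve the problem for an arbitrary semimartingale satisfying NFLVR: an equivalent local martingale measure with the required bound exists if and only if the smallest supermartingale deflator dominating $f$ exists and is of class (D). The best constant in the bound is identified. An example with one bounded asset answers a question of Rokhlin and Schachermayer for models with infinitely many trading dates.
\end{abstract}

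\maketitle

\section*{Introduction}

Consider an $\R^d$-valued process $S=(S_n)_{n=0}^N$, adapted to a filtration $(\F_n)_{n=0}^N$ on $(\Omega,\F,\PP)$, where $\F_N=\F$. A predictable strategy $\gamma$ produces the gain $G_N^\gamma=\sum_{n=1}^N(\gamma_n,\Delta S_n)$. The no-arbitrage condition (NA) says that every non-negative gain vanishes a.s. By the Dalang--Morton--Willinger theorem \cite{DMW}, NA is equivalent to the existence of an equivalent martingale measure, whose density can be taken bounded if $S$ is integrable. It is also equivalent to $0\in\ri(\conv\varkappa_n)$ a.s. for all $n$, where $\varkappa_n$ is the support of the regular conditional law of $\Delta S_{n+1}$ given $\F_n$.

Whether the density can be bounded from below was asked in \cite{RS05} (Remark 7.5) and \cite{DS06} (Remark 6.5.2). We use the formulation of \cite{RokSch,Rok}. Let $1/p+1/q=1$, $S_n\in L^p$, $f\in L^q_+$, and let $K$ be the space of gains of bounded strategies. Put
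\begin{align*}
\mathscr G&=\{g\in L^q:\ g\ge f,\ \ \E(gX)=0\ \text{for all }X\in K\},\\
v_p&=\sup\{\E(fX):\ X\in K,\ \|X^-\|_p\le1\}.
\end{align*}
The non-zero elements of $\mathscr G$ are multiples of martingale measure densities. For $p<\infty$ it is known that $\mathscr G\neq\varnothing$ if and only if $v_p<\infty$, for any subspace $K$ \cite{RokSch}. See also \cite{Lei}, and \cite{BL,BP} for $p=1$, $f=1$, where the problem is that of the best gain-loss ratio. For $p=\infty$ and infinitely many assets this equivalence fails \cite{RokSch}.

Rokhlin \cite{Rok} expressed the condition $\mathscr G\ne\varnothing$ through conditional laws. He did so for all $p$ when $N=1$, and for $p=\infty$ when $N$ is arbitrary. Write $\mu(x|A)=\inf\{\lambda>0:x\in\lambda A\}$.

\begin{theorem}[\cite{Rok}, Theorem 4.1]\label{t0}
Let $S$ be bounded and satisfy NA, and let $f\in L^1$ be strictly positive. Then $\mathscr G\ne\varnothing$ if and only if $v_\infty<\infty$, and if and only if the random variables $\beta_N=f$,
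\begin{equation}\label{rec}
\beta_n=\E(\beta_{n+1}|\F_n)+\mu\bigl(-\E(\beta_{n+1}\Delta S_{n+1}|\F_n)\,\big|\,\conv\varkappa_n\bigr)
\end{equation}
are integrable.
\end{theorem}

The purpose of this paper is to remove the restrictions on the exponent, on the time set and on the size of $S$.

Theorem \ref{t1} computes $v_p$ by a backward recursion for all $N$ and all $p$. For $p=1$ the recursion involves two random variables, and for $1<p<\infty$ a random concave function. The method here is standard dynamic programming (cf. \cite{RS05,PP}). One would prefer a scalar recursion like (\ref{rec}). Theorem \ref{t2} shows that for $1<p<\infty$ there is no such recursion, nor one of any finite dimension.

Our main result, Theorem \ref{t3}, extends Theorem \ref{t0} to an arbitrary $d$-dimensional semimartingale on $[0,\infty)$. The sequence (\ref{rec}) becomes the smallest supermartingale deflator $\beta$ dominating $f$, and its integrability has to be strengthened to the class (D) property. The proof rests on Theorem \ref{t4}: every supermartingale deflator lies below a local martingale deflator with almost the same initial value.

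Supermartingale deflators come from \cite{KS}. The existence of a local martingale deflator, with no lower bound, is proved in \cite{TS,KKS} under a weaker no-arbitrage condition than ours. In \cite{KW} the class (D) and local martingale properties of a particular deflator, the dual optimizer, are obtained under additional assumptions. The dominating measures of \cite{IP} dominate $\PP$ in the sense of absolute continuity, which is a different problem. Our correction of a drift by additional mass at the jumps develops an idea of \cite{Rok} (Lemmas 3.1 and 3.3). A related device appears in \cite{DS98}.

Rokhlin and Schachermayer \cite{RokSch} asked whether, with finitely many assets, the problem for $p=\infty$ can have a finitely additive solution and no countably additive one. By Theorem \ref{t0} it cannot in finite discrete time. Example 7.1 shows that it can with one bounded asset and infinitely many dates, and Theorem \ref{t3} describes when this occurs.

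\section{$N$-period model}

Let $p<\infty$ and $\lambda>0$. Put $U_N(x)=fx-\lambda(x^-)^p/p$ and, for rational $x$,
\begin{equation}\label{bell}
U_n(x)=\sup_{h\in\mathbb Q^d}\E\bigl(U_{n+1}(x+(h,\Delta S_{n+1}))\,\big|\,\F_n\bigr).
\end{equation}
We check in Section 2 that a.s. $U_n$ either is identically $+\infty$ or extends to a finite concave function on $\R$. This extension is used in the next step.

For $p=1$ put $l_N=f$, $u_N=f+\lambda$ and, with $\xi_h=1+(h,\Delta S_{n+1})$,
\begin{equation}\label{two}
\begin{aligned}
l_n&=\sup_{h\in\mathbb Q^d}\E(l_{n+1}\xi_h^+-u_{n+1}\xi_h^-|\F_n),\\
u_n&=\inf_{h\in\mathbb Q^d}\E(u_{n+1}\xi_h^+-l_{n+1}\xi_h^-|\F_n).
\end{aligned}
\end{equation}
This recursion is continued as long as $l_n<\infty$ a.s. For $p=\infty$ we use (\ref{rec}), and set $\E\beta_0=\infty$ if some $\beta_n$ is not integrable.

\begin{theorem}\label{t1}
Let $p\in[1,\infty]$, $S_n\in L^p$ and $f\in L^q_+$. If $p=\infty$, assume NA. Then
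\begin{equation}\label{dual}
v_p=\inf\{\|g-f\|_q:g\in\mathscr G\},\qquad \inf\varnothing=\infty,
\end{equation}
and the infimum is attained if $p<\infty$ and $\mathscr G\ne\varnothing$. Moreover:
\begin{itemize}
\item[(a)] if $1<p<\infty$ and $\lambda=1$, then $v_p^q=q\,\E U_0(0)$; thus $\mathscr G\neq\varnothing$ if and only if $U_0(0)$ is integrable;
\item[(b)] if $p=1$, then $v_1\le\lambda$ if and only if $l_{N-1},\dots,l_0$ are a.s. finite;
\item[(c)] if $p=\infty$, then $v_\infty=\E\beta_0-\E f$.
\end{itemize}
\end{theorem}

Part (c) is a quantitative form of Theorem \ref{t0}. It is proved in Section 6.

\begin{remark}
Under NA, adding a bounded equivalent martingale density to $g\in\mathscr G$ makes it strictly positive. So $\mathscr G\ne\varnothing$ means that some equivalent martingale measure has a density in $L^q$ that dominates a positive multiple of $f$.
\end{remark}

\begin{remark}
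For $p<\infty$ the proof of (\ref{dual}) applies to any subspace $K$. For an arbitrary time set, let $K$ be the union of the spaces of gains over finite grids. Then $v_p$ is the supremum over grids of the values given by (a) or (b), with $f$ replaced by its conditional expectation at the last date of the grid.
\end{remark}

For $p=\infty$ everything that happens after time $n$ is summarized by one number $\beta_n(\omega)$. To show that this fails for $1<p<\infty$, we define a \emph{$k$-dimensional statistic} to be a map $\Theta$ into $\R^k$ from the finitely supported laws on $\R\setminus\{0\}$ that charge both half-lines. We require $\Theta$ to be continuous in the positions and the positive weights of the atoms, when the number of atoms is fixed. Moments, the endpoints of the support and the value of $\beta_1$ for $N=2$, $f=1$ are examples.

\begin{theorem}\label{t2}
Let $1<p<\infty$, $f=1$, and let $\Theta$ be a statistic of any finite dimension. There are two bounded scalar processes $(S_n)_{n=0}^2$ and $(S'_n)_{n=0}^2$ on the same filtered space, both satisfying NA, such that
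$$S_0=S_0',\quad S_1=S_1',\quad \Theta({\rm Law}(\Delta S_2|\F_1))=\Theta({\rm Law}(\Delta S'_2|\F_1)),$$
while $\mathscr G\ne\varnothing$ for $S$ and $\mathscr G=\varnothing$ for $S'$.
\end{theorem}

\section{Proof of Theorem \ref{t1} for $p\in[1,\infty)$}

For every $p\in[1,\infty]$, $g\in\mathscr G$ and $X\in K$ we have
\begin{equation}\label{easy}
\E(fX)=-\E((g-f)X)\le\|g-f\|_q\|X^-\|_p .
\end{equation}
Hence $v_p\le\|g-f\|_q$. Now let $p<\infty$ and $v_p<\infty$. By homogeneity $-\E(fX)\le v_p\|X^+\|_p$ on $K$. The Hahn--Banach theorem gives $\psi\in L^q$ with $\E(\psi X)=-\E(fX)$ on $K$ and $\E(\psi X)\le v_p\|X^+\|_p$ on $L^p$. Then $\psi\ge0$, $\|\psi\|_q\le v_p$ and $f+\psi\in\mathscr G$. This proves (\ref{dual}).

Let us check that (\ref{bell}) makes sense. Suppose that $U_{n+1}$ is jointly measurable and, for each $\omega$, is either identically $+\infty$ or finite and concave. Suppose also that
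\begin{equation}\label{low}
U_{n+1}(x)\ge\E(f|\F_{n+1})x-\lambda(x^-)^p/p.
\end{equation}
The integrands in (\ref{bell}) then have integrable negative parts. Taking $h=0$ gives (\ref{low}) for $U_n$. Outside one null set, $U_n$ satisfies the concavity inequality for all rational arguments and weights. Therefore it is either identically $+\infty$, or finite with a unique concave extension to $\R$. So the induction continues.

\begin{lemma}\label{l1}
$\E U_0(0)=\sup_{X\in K}\bigl(\E(fX)-\lambda\|X^-\|_p^p/p\bigr)$.
\end{lemma}

{\sc Proof.} On $L^p(\F_n)$ consider the functionals
$$I_n(\xi)=\E U_n(\xi),\qquad T_n(\xi)=\sup_{\gamma\in L^\infty(\F_n,\R^d)}I_{n+1}(\xi+(\gamma,\Delta S_{n+1})).$$
Both are concave and, by (\ref{low}), bounded from below on balls. Hence each is either identically $+\infty$, or finite and continuous.

Let $\xi$ take finitely many rational values. Maximize in (\ref{bell}) over the first $j$ elements of $\mathbb Q^d$ and let $j\to\infty$. By monotone convergence, $I_n(\xi)$ is the supremum of $I_{n+1}(\xi+(\gamma,\Delta S_{n+1}))$ over all $\F_n$-measurable $\gamma$ with finitely many rational values. Such $\gamma$ are dense in $L^\infty(\F_n,\R^d)$, and $\Delta S_{n+1}\in L^p$, so this supremum is $T_n(\xi)$. Thus $I_n=T_n$ on a dense set, and therefore everywhere. Iterating this identity proves the lemma. $\square$

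If $v_p=\infty$, the supremum in Lemma \ref{l1} is infinite. Otherwise, by homogeneity, it equals $\sup_{t\ge0}(v_pt-\lambda t^p/p)$. For $p>1$ and $\lambda=1$ this is $v_p^q/q$, which proves (a).

For $p=1$ the supremum is $0$ if $v_1\le\lambda$, and $+\infty$ otherwise. In this case the functions $U_n$ are positively homogeneous. So, as long as they are finite, $U_n(x)=l_nx^+-u_nx^-$, where $l_n=U_n(1)$ and $u_n=-U_n(-1)$ satisfy (\ref{two}). If all $l_n$ are finite, then $U_0(0)=0$ and $v_1\le\lambda$. If $v_1\le\lambda$, then $\E U_n(0)\le\E U_0(0)=0$, so all $U_n$ are a.s. finite. This proves (b). $\square$

\section{Proof of Theorem \ref{t2}}

The construction exploits a conflict between the mass and the $L^q$-norm of a density, which occurs at many scales at once. The Borsuk--Ulam theorem is used as in the theory of nonlinear widths.

Let $\Theta$ take values in $\R^k$. Put $m=k+1$ and fix $M\ge2$. For $t\in[0,1]^m$ and $1\le j\le m$ define
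$$y_j=M^{2(m+1-j)+t_j},\qquad \pi_j=M^{-4jp},\qquad c_j=M^{2(m+1+j)}.$$
Put $\pi_0=1-\sum_{j\ge1}\pi_j$ and $\nu_t=\pi_0\delta_1+\sum_{j\ge1}\pi_j\delta_{-1/y_j}$. The atoms of $\nu_t$ are distinct, $\pi_0\ge14/15$, and the mean $e_t$ of $\nu_t$ lies in $[1/2,1]$. For all $i,j$,
\begin{equation}\label{scale}
(M^{4j}+M^{4i})y_j=c_iM^{t_j}\bigl(M^{2(j-i)}+M^{2(i-j)}\bigr)\ge2M^{t_i}c_i,
\end{equation}
with equality for $j=i$.

The \emph{block} $(i,t)$ is the following two-period model. The increment $\Delta S_1$ equals $1$ (up) or $-M^{-4i}$ (down), each with probability $1/2$. After an up move $\Delta S_2$ has law $\nu_t$. After a down move it equals $\pm1$ with equal probabilities. Let $\rho(i,t)$ be the least value of $\|g\|_q$ over $g\in\mathscr G$ in this block. We claim that
\begin{equation}\label{block}
M^{t_i}c_i/(2m)\le\rho(i,t)\le2M^{t_i}c_i .
\end{equation}

Let $g\in\mathscr G$ take the values $g_0,\dots,g_m$ on the upper branch. The martingale condition in the second period gives $\sum_{j\ge1}\pi_jg_j/y_j=\pi_0g_0\ge1/2$. Hence $\pi_jg_j\ge y_j/(2m)$ for some $j$, and
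$$\E(g^q|{\rm up})^{1/q}\ge\pi_j^{-1/p}\pi_jg_j\ge M^{4j}y_j/(2m).$$
The martingale condition in the first period gives
$$\E(g^q|{\rm down})^{1/q}\ge\E(g|{\rm down})=M^{4i}\E(g|{\rm up})\ge M^{4i}y_j/(2m).$$
The norm $\|g\|_q$ is at least the average of the two left-hand sides. So (\ref{scale}) yields the lower bound in (\ref{block}).

For the upper bound, take $g_i=1+e_ty_i/\pi_i$, take $g_j=1$ for $j\ne i$, and take $g=M^{4i}(1+e_ty_i)$ on the lower branch. Then $g\in\mathscr G$, and both conditional norms are at most $2M^{4i}y_i=2M^{t_i}c_i$.

The boundary of $[0,1]^m$ is a $k$-sphere with antipodal map $t\mapsto\mathbf 1-t$. By the Borsuk--Ulam theorem it contains a point $t$ with $\Theta(\nu_t)=\Theta(\nu_{\mathbf 1-t})$. Exchanging the two points if necessary, we have $t_i=0$ for some $i$. For $M=2^s$, $s=1,2,\dots$, denote these objects by $t^s$, $i_s$, and put $b_s=c_{i_s}$.

Let $\F_0$ be generated by a countable partition whose $s$th atom has probability proportional to $(2^sb_s)^{-q}$. On this atom let $S$ follow the block $(i_s,t^s)$, and let $S'$ follow the block $(i_s,\mathbf 1-t^s)$, with $S_0=S_0'=0$. The probabilities $\pi_j$ do not depend on $t$, so both processes are defined on one filtered space. They are bounded, satisfy NA, and satisfy the stated equalities. By (\ref{block}), $\mathscr G\neq\varnothing$ for $S$, because $\sum_s(2^sb_s)^{-q}(2b_s)^q<\infty$. Also $\mathscr G=\varnothing$ for $S'$, because $\sum_s(2^sb_s)^{-q}(2^sb_s/(2m))^q=\infty$. $\square$

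\section{Semimartingale model}

Let $(\F_t)_{t\ge0}$ satisfy the usual conditions, with $\F=\F_\infty$, and let $S$ be a $d$-dimensional semimartingale. Finite horizons and discrete time are included by extending $S$ and the filtration as constants. We use the stochastic calculus of \cite{JS} and the vector integral of \cite{SC}.

Let $\mathscr Q_\sigma$ be the set of equivalent $\sigma$-martingale measures. Throughout Sections 4 and 5 we assume that $\mathscr Q_\sigma\neq\varnothing$. This is the condition of no free lunch with vanishing risk (NFLVR) \cite{DS98}. We fix $\Q^0\in\mathscr Q_\sigma$, with density process $Z^0$.

Let $\X$ be the set of non-negative wealth processes $X=1+H\cdot S$, and let $\X_t$ consist of those equal to $1$ on $[0,t]$. As in \cite{KS}, the set $\mathscr Q$ of \emph{equivalent local martingale measures} consists of all $\Q\sim\PP$ under which every $X\in\X$ is a local martingale. A non-negative $\sigma$-martingale with integrable initial value is a local martingale and a supermartingale \cite{AS}. Hence $\mathscr Q_\sigma\subset\mathscr Q$, and every $X\in\X$ has a limit $X_\infty$.

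A \emph{deflator} is a c\`adl\`ag process $Y\ge0$ such that $YX$ is a supermartingale for all $X\in\X$. Write its Doob--Meyer decomposition as $Y=M-A$, with $A_0=0$, and define the \emph{defect}
$$\dfc(Y)=\E(M_0-M_\infty)=\E Y_0-\E Y_\infty-\E A_\infty\ge0 .$$
Since $A_\infty$ is integrable, $Y$ is of class (D) if and only if $\dfc(Y)=0$. Put $R^Y=Y_-\cdot S+[Y,S]$. Integration by parts gives
\begin{equation}\label{parts}
YX=Y_0+X_-\cdot Y+H\cdot R^Y,\qquad X=1+H\cdot S.
\end{equation}

Let $\Z$ be the set of deflators $Z$ such that $Z_\infty>0$ and $ZX$ is a local martingale for all $X\in\X$. Let $\Z_\sigma$ be the set of non-negative local martingales $Z$ such that $\E Z_0<\infty$, $Z_\infty>0$ and $R^Z$ (equivalently, $ZS$) is a $\sigma$-martingale. By (\ref{parts}), $\Z_\sigma\subset\Z$. The density processes of measures in $\mathscr Q$ and $\mathscr Q_\sigma$ are exactly the elements of $\Z$ and $\Z_\sigma$, respectively, with $\E Z_0=1$ and $\dfc(Z)=0$.

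To pass from $\mathscr Q$ to $\mathscr Q_\sigma$ we need a condition on large jumps. A deflator $Y$ satisfies (J) if there is a predictable $\theta$, $0<\theta\le1$, such that $\sup_{s\le t}\theta_sY_s|\Delta S_s|$ is locally integrable. Since $\Delta R^Y=Y\Delta S$, this says that $\theta\cdot R^Y$ is a special semimartingale.

For $f\in L^1_+$ put
\begin{gather*}
v=\sup_{X\in\X}\E f(X_\infty-1),\qquad
\beta_t=\esssup_{X\in\X_t}\E(fX_\infty|\F_t),\\
w(\delta)=\sup\{\E f(X_\infty-1):\ X\in\X,\ \PP(X_\infty<1)\le\delta\}.
\end{gather*}
If $v<\infty$, then $\beta$ is the smallest deflator with $\beta_\infty\ge f$ (Lemma \ref{l2}). The number $w(0+)$ measures the expected gain obtainable with a loss that is bounded by $1$ and has vanishing probability.

\begin{theorem}\label{t3}
Let $f\in L^1_+$, $f\ne0$.

{\rm (a)} There is $Z\in\Z$ with $Z_\infty\ge f$ if and only if $v<\infty$. Every such $Z$ satisfies $\E Z_0\ge\E f+v$ and $\dfc(Z)\ge w(0+)$. For each $\varepsilon>0$ one can choose it so that
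$$\E Z_0=\E f+v+\varepsilon,\qquad\dfc(Z)=w(0+)=\dfc(\beta).$$

{\rm (b)} The following conditions are equivalent:
\begin{itemize}
\item[(i)] $v<\infty$ and $w(0+)=0$;
\item[(ii)] there are $\Q\in\mathscr Q$ and $c>0$ with $d\Q/d\PP\ge cf$;
\item[(iii)] $v<\infty$ and $\beta$ is of class {\rm (D)}.
\end{itemize}
If they hold, the supremum of the constants $c$ in {\rm (ii)} is $1/(\E f+v)=1/\E\beta_0$.

{\rm (c)} Both statements remain true for $\Z_\sigma$ and $\mathscr Q_\sigma$, provided that ``$v<\infty$'' is replaced everywhere by ``$v<\infty$ and $\beta$ satisfies {\rm (J)}''.
\end{theorem}

\begin{theorem}\label{t4}
For every deflator $Y$ and every $\varepsilon>0$ there is $Z\in\Z$ with
$$Z\ge Y,\qquad\E Z_0=\E Y_0+\varepsilon,\qquad\dfc(Z)=\dfc(Y).$$
If $Y$ satisfies {\rm (J)}, one can take $Z\in\Z_\sigma$.
\end{theorem}

\begin{remark}\label{rJ}
Suppose that the components of $S-S_0$ are locally bounded from below, as they are for locally bounded or non-negative prices. Then every deflator $Y$ satisfies (J). Indeed, if $(S^i-S^i_0)^\tau\ge-k$, apply (\ref{parts}) to $X=1+(S^i-S_0^i)^\tau/k$. This shows that the $i$th component of $R^Y$, stopped at $\tau$, is special. Hence $R^Y$ is special.
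\end{remark}

\begin{remark}
It is essential that $d<\infty$. With countably many assets, (a) fails even in one period: see \cite{RokSch}, Example 3, and \cite{Rok}, Example 5.4.
\end{remark}

\section{Proof of Theorems \ref{t3} and \ref{t4}}

Apart from its last assertion, the first lemma is a standard consequence of the stability of $\X$ under switching (cf. \cite{KS,Zit}).

\begin{lemma}\label{l2}
If $v<\infty$, then $\beta$ has a c\`adl\`ag version, which is the smallest deflator with terminal value at least $f$. Moreover, $\E\beta_0=\E f+v$ and $\dfc(\beta)\le w(0+)$.
\end{lemma}

{\sc Proof.} The family defining $\beta_t$ is directed upwards, because elements of $\X_t$ can be pasted along sets in $\F_t$. In particular $\E\beta_0=\E f+v$. Let $s<t$, $X\in\X$ and $X'\in\X_t$. The process
$$1+I_{\{X_s>0\}}X_s^{-1}\bigl(X_{\cdot\wedge t}-X_{\cdot\wedge s}+X_t(X'-1)\bigr)$$
belongs to $\X_s$. Also $X_t=0$ on $\{X_s=0\}$, since $X$ is a $\Q^0$-supermartingale. Therefore $X_s\beta_s\ge\E(fX_tX'_\infty|\F_s)$. Taking the supremum over $X'$ shows that $\beta X$ is a supermartingale.

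Let $\widetilde\beta$ be the process of right limits of $\beta$ along the rationals. It is a deflator, and $\E(f|\F_t)\le\widetilde\beta_t\le\beta_t$. Thus $\widetilde\beta_\infty\ge f$. Any deflator $Y$ with $Y_\infty\ge f$ satisfies $Y_t\ge\E(fX_\infty|\F_t)$ for $X\in\X_t$, that is, $Y_t\ge\beta_t$. Hence $\widetilde\beta$ is a version of $\beta$, and it is minimal.

Next, every stopping time $\tau$ satisfies
\begin{equation}\label{stop}
\E(\beta_\tau I_{\{\tau<\infty\}})\le\E(fI_{\{\tau<\infty\}})+w(\PP(\tau<\infty)).
\end{equation}
Suppose first that $\tau$ takes values in $\{t_1,\dots,t_r,\infty\}$. For $X^i\in\X_{t_i}$ the process $X=1+\sum_iI_{\{\tau=t_i\}}(X^i-1)$ belongs to $\X$ and equals $1$ on $\{\tau=\infty\}$. Taking the supremum over the $X^i$ gives (\ref{stop}). The general case follows by approximating $\tau$ from above and using Fatou's lemma.

Write $\beta=M-A$ and put $\tau_k=\inf\{t:M_t>k\}$. Then $\PP(\tau_k<\infty)\to0$, and $M^{\tau_k}$ is a uniformly integrable martingale. Since $A_\infty\in L^1$,
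$$\dfc(\beta)=\lim_k\E(M_{\tau_k}I_{\{\tau_k<\infty\}})=\lim_k\E(\beta_{\tau_k}I_{\{\tau_k<\infty\}})\le w(0+).\quad\square$$

The next lemma is a one-period statement. We shall apply it with the optional and predictable $\sigma$-algebras in the roles of $\F_1$ and $\F_0$.

\begin{lemma}\label{l3}
Let $(E,\mathscr E,\m)$ be a finite measure space, $\mathscr H\subset\mathscr E$ a $\sigma$-algebra, and $\eta\in L^1(\m;\R^k)$. Let $\rho$ be an $\mathscr H$-measurable vector such that $(\theta,\rho)\ge0$ a.e. for every bounded $\mathscr H$-measurable $\theta$ with $(\theta,\eta)\ge0$ a.e. Then for each $\varepsilon>0$ there is an $\mathscr E$-measurable $\varphi\ge0$ with
$$\E_\m(\varphi|\eta|\,|\mathscr H)<\infty,\qquad\E_\m((\varphi-\varepsilon)\eta|\mathscr H)=\rho\quad\text{a.e.}$$
\end{lemma}

{\sc Proof.} Let $P(z,dx)$, $z\in E$, be a regular conditional law of $\eta$ given $\mathscr H$, chosen to have a mean $\bar\eta(z)$ for every $z$. Enumerate as $O_1,O_2,\dots$ the open balls with rational centres and radii. Put $e_j(z)=\int_{O_j}x\,P(z,dx)$, and let $W(z)$ be the cone of finite non-negative combinations of the $e_j(z)$. By considering small balls we see that a linear form is non-negative on $W(z)$ if and only if it is non-negative on the support of $P(z,\cdot)$.

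We claim that $\rho\in\cl W$ a.e. The projection $\widehat\rho$ of $\rho$ onto $\cl W$ is $\mathscr H$-measurable, being the limit of the projections onto the cones generated by $e_1,\dots,e_j$. The vector $\theta=\widehat\rho-\rho$ defines a non-negative form on $W$, and $(\theta,\rho)=-|\theta|^2$. The hypothesis, applied to $\theta/(1+|\theta|)$, gives $\theta=0$ a.e.

We also have $\bar\eta\in\ri W$. Otherwise there would be a form that is non-negative on $W$, non-positive at $\bar\eta$, and not identically zero on $W\cup\{\bar\eta\}$ (\cite{Roc}, Theorems 11.3 and 11.7). Such a form is non-negative on the support and has a non-positive mean. So it vanishes on the support, and hence on $W\cup\{\bar\eta\}$, a contradiction.

It follows that $\rho+\varepsilon\bar\eta\in\cl W+\ri W\subset W$ a.e. By Carath\'eodory's theorem, $\rho+\varepsilon\bar\eta=\sum_{j\in J}c_je_j$ with $c_j\ge0$, for some finite set $J$ such that the vectors $e_j$, $j\in J$, are linearly independent. Choose the first such $J$ in a fixed enumeration of the finite sets. Then $J$ and the $c_j$ are $\mathscr H$-measurable, and $\varphi=\sum_{j\in J}c_jI_{O_j}(\eta)$ has the required properties. $\square$

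\begin{lemma}\label{l4}
If a deflator $Y$ satisfies {\rm (J)}, then the conclusion of Theorem \ref{t4} holds with $Z\in\Z_\sigma$.
\end{lemma}

{\sc Proof.} Replacing $S$ by $\theta\cdot S$, where $\theta$ is predictable and $0<\theta\le1$, changes neither $\X$ nor $\Z_\sigma$. We may therefore assume that $S$ is an $H^1$-martingale under $\Q^0$ (see \cite{DS98}) and that $R^Y$ is special. Write
$$Y=M-A,\qquad R^Y=M'-C,$$
where $M'$ is a local martingale and $C$ is predictable, of finite variation, with $C_0=0$.

\emph{Step 1: a reference measure.} Put
$$\Gamma=A+\sum_i{\rm Var}(C^i),\quad D=\Gamma+\sum_i[S^i,S^i],\quad
dB=\frac{dD}{2(1+|\Delta S|)(1+D)^2},$$
with $B_0=0$. Then $\int_0^\infty(1+|\Delta S|)\,dB\le1/2$. On the optional $\sigma$-algebra define a finite measure $\m$ by
$$\int k\,d\m=\E_{\Q^0}\int_0^\infty k\,dB=\E\int_0^\infty kZ^0\,dB .$$
The vector $\eta=(1,\Delta S)$ is $\m$-integrable. Since $d\Gamma\ll dB$, the measures $\PP\otimes dA$ and $\PP\otimes dC$ have densities $a\ge0$ and $r$ with respect to $\m$ on the predictable $\sigma$-algebra $\mathscr P$. In particular $\int a\,d\m=\E A_\infty<\infty$.

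\emph{Step 2: the vector $\rho=(a,r)$ satisfies the hypothesis of Lemma \ref{l3}.} Let $(\alpha,h)$ be bounded and predictable, with $\alpha+(h,\Delta S)\ge0$ $\m$-a.e. We must show that $\alpha a+(h,r)\ge0$ $\m$-a.e.

The assumed inequality holds $\Q^0\otimes d\Gamma$-a.e. The process $\Gamma$ is predictable and locally bounded, and the $\Q^0$-predictable projection of $\Delta S$ is zero. So, whenever $\Gamma_\tau$ is bounded,
$$\E_{\Q^0}\int_0^\tau I_{\{\alpha<0\}}\alpha\,d\Gamma=\E_{\Q^0}\int_0^\tau I_{\{\alpha<0\}}\bigl(\alpha+(h,\Delta S)\bigr)\,d\Gamma\ge0 .$$
Thus $\Gamma$ does not charge $\{\alpha<0\}$, and $a=0$, $r=0$ $\m$-a.e. on this set. We may therefore assume that $\alpha\ge0$.

Since $B$ jumps whenever $S$ does, we now have $\alpha+(h,\Delta S)\ge0$ outside an evanescent set. For $\delta>0$ put $\pi=h/(\alpha+\delta)$. Then $(\pi,\Delta S)>-1$, so the stochastic exponential $X=\mathcal E(\pi\cdot S)$ belongs to $\X$ and $X_->0$. By (\ref{parts}), the predictable finite variation part of the supermartingale $YX$ is $-X_-\cdot(A+\pi\cdot C)$. Hence $A+\pi\cdot C$ is increasing, that is, $(\alpha+\delta)a+(h,r)\ge0$ $\m$-a.e. Let $\delta\to0$.

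\emph{Step 3: construction of $Z$.} Lemma \ref{l3} gives an optional $\varphi\ge0$ such that $\E_\m(\varphi|\Delta S|\,|\mathscr P)<\infty$ and
\begin{equation}\label{comp}
\E_\m(\varphi-\varepsilon|\mathscr P)=a,\qquad\E_\m((\varphi-\varepsilon)\Delta S|\mathscr P)=r.
\end{equation}
In particular $\varphi\in L^1(\m)$. Define, by Stieltjes integration,
$$L=\varepsilon+(\varphi-\varepsilon)\cdot B,\qquad V=Z^0\cdot L,\qquad Z=Y+Z^0L .$$
Since $B\le1/2$, we have $L\ge\varepsilon/2$. Hence $Z\ge Y$ and $Z_\infty>0$. Integration by parts gives
$$Z=Y+\varepsilon Z_0^0+L_-\cdot Z^0+V,\qquad R^Z=R^Y+L_-\cdot R^{Z^0}+\Delta S\cdot V .$$

By the first equality in (\ref{comp}), $V$ has integrable variation and compensator $A$. So $Z$ is a local martingale. Put
$$\vartheta=\bigl(1+|r|+\E_\m(\varphi|\Delta S|\,|\mathscr P)\bigr)^{-1}.$$
By the second equality, $(\vartheta\Delta S)\cdot V$ has integrable variation and compensator $\vartheta\cdot C$. The process $R^{Z^0}$ is a local martingale, because $S$ is a $\Q^0$-martingale. Therefore $\vartheta\cdot R^Z$ is a local martingale, and $Z\in\Z_\sigma$.

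Finally, $\E Z_0=\E Y_0+\varepsilon$ and
$$\E Z_\infty=\E Y_\infty+\E_{\Q^0}L_\infty=\E Y_\infty+\varepsilon+\int a\,d\m=\E Y_\infty+\varepsilon+\E A_\infty .$$
Thus $\dfc(Z)=\dfc(Y)$. $\square$

\begin{lemma}\label{l5}
There is a $d$-dimensional $\Q^0$-martingale $S'$ that generates the same set $\X$ as $S$ and whose components have jumps bounded from below by $-1$.
\end{lemma}

{\sc Proof.} As above, assume that $S\in H^1(\Q^0)$. Put $D'=\sum_i[S^i,S^i]$, and let $\m'=\Q^0\otimes(1+D')^{-2}dD'$ on $\mathscr P$. Changing an integrand on an $\m'$-null set does not change its integral with respect to $S$.

Let $\mathscr A$ be the set of predictable $h$ with $|h|\le1$ and $(h,\Delta S)\ge-1$. This set is stable under countable pasting along predictable sets. Hence there is a tuple $(\pi^1,\dots,\pi^d)\in\mathscr A^d$ whose rank is $\m'$-a.e. maximal. Every $h\in\mathscr A$ lies $\m'$-a.e. in the span of the $\pi^i$. Otherwise we could raise the rank by substituting $h$ for a redundant $\pi^i$ on a predictable set of positive measure.

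Put $S'^i=\pi^i\cdot S$. If $X=1+H\cdot S\in\X$, then $H/(1+|H|+X_-)\in\mathscr A$. So $H=\sum_i\vartheta^i\pi^i$ $\m'$-a.e., with $\vartheta$ predictable. By the associativity of the vector integral \cite{SC}, $X=1+\vartheta\cdot S'$. For the same reason, every integral with respect to $S'$ is an integral with respect to $S$. $\square$

{\sc Proof of Theorem \ref{t4}.} The last assertion is Lemma \ref{l4}. For the first, replace $S$ by $S'$. This changes neither the deflators nor $\Z$. The components of $S'$ are locally bounded from below, so (J) holds for $S'$ by Remark \ref{rJ}, and Lemma \ref{l4} applies. $\square$

{\sc Proof of Theorem \ref{t3}.} Let $Z\in\Z$ with $Z_\infty\ge f$. For $X\in\X$ we have $\E(fX_\infty)\le\E(Z_\infty X_\infty)\le\E Z_0$. Hence $\E f+v\le\E Z_0$. With $G=X_\infty-1\ge-1$ we also have
$$\E(fG)\le\E(Z_\infty G^+)=\E(Z_\infty G)+\E(Z_\infty G^-)\le\dfc(Z)+\E(Z_\infty I_{\{G<0\}}).$$
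Therefore $w(0+)\le\dfc(Z)$.

Conversely, let $v<\infty$, and apply Theorem \ref{t4} to $Y=\beta$. The resulting $Z$ satisfies $Z_\infty\ge f$ and $\E Z_0=\E f+v+\varepsilon$. By Lemma \ref{l2} and the preceding paragraph,
$$w(0+)\le\dfc(Z)=\dfc(\beta)\le w(0+).$$
This proves (a), and the equivalence of (i) and (iii).

A pair $(\Q,c)$ as in (ii) is the same thing as a process $Z\in\Z$ with $Z_\infty\ge f$ and $\dfc(Z)=0$. The correspondence is $d\Q/d\PP=cZ_\infty$, $c=1/\E Z_0$. So the rest of (b) follows from (a).

For (c), note that every $Z\in\Z_\sigma$ satisfies (J). If $Z_\infty\ge f$, then $\beta\le Z$, so $\beta$ satisfies (J) too. Conversely, under (J) Theorem \ref{t4} gives $Z\in\Z_\sigma$, and the rest of the argument is unchanged. $\square$

\section{Discrete time and proof of Theorem \ref{t1} for $p=\infty$}

In discrete time, $\sigma$-martingales and local martingales are the same \cite{JS98}. Condition (J) means that
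\begin{equation}\label{Jd}
\E(\beta_{n+1}|\Delta S_{n+1}|\,|\F_n)<\infty\quad\text{a.s. for all }n.
\end{equation}
This is also what is needed for the recursion (\ref{rec}) to be defined.

\begin{corollary}\label{cor}
Let $(S_n)_{n=0}^N$ be any adapted process satisfying NA, and let $f\in L^1_+$, $f\ne0$. There is $\Q\sim\PP$ that makes $S$ a local martingale and satisfies $d\Q/d\PP\ge cf$ for some $c>0$ if and only if the recursion (\ref{rec}) satisfies (\ref{Jd}) at every step and $\E\beta_0<\infty$. In this case (\ref{rec}) gives the process $\beta$ of Section 4, and the supremum of the constants $c$ is $1/\E\beta_0$.
\end{corollary}

{\sc Proof.} By \cite{DMW}, $\mathscr Q_\sigma\neq\varnothing$. Let $b\in L^1_+(\F_{n+1})$ be such that $a=\E(b\Delta S_{n+1}|\F_n)$ is defined. An $\F_n$-measurable $\gamma$ satisfies $1+(\gamma,\Delta S_{n+1})\ge0$ if and only if $-\gamma$ lies a.s. in the polar $\varkappa_n^\circ$. As in \cite{Rok}, a measurable dense sequence in $\varkappa_n^\circ$ and the bipolar theorem give
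\begin{equation}\label{one}
\esssup_{\gamma\in-\varkappa_n^\circ}\E\bigl(b(1+(\gamma,\Delta S_{n+1}))|\F_n\bigr)=\E(b|\F_n)+\mu(-a|\conv\varkappa_n).
\end{equation}
No closure is needed on the right, because $0\in\ri(\conv\varkappa_n)$.

Let $v<\infty$, and let $\beta$ be the process of Section 4. Then $\beta_N=f$, and $\beta_n$ is the left side of (\ref{one}) with $b=\beta_{n+1}$. One inequality is the deflator property. The other follows from $\E(fX_N|\F_{n+1})\le\beta_{n+1}X_{n+1}$. So under (J) this process solves (\ref{rec}).

Conversely, by (\ref{one}), an integrable solution of (\ref{rec}) satisfying (\ref{Jd}) is a deflator. Then $v<\infty$, and backward induction identifies the solution with $\beta$. A finite sequence of integrable variables is of class (D), so Theorem \ref{t3}(c) applies. $\square$

If $S\ge0$ and $S_0$ is bounded, then $S$ is a true martingale under the measure $\Q$ of the corollary \cite{JS98}. For unbounded $S$ of arbitrary sign we claim only the local martingale property.

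{\sc The end of the proof of Theorem \ref{t1}.} Let $S$ be bounded. We may assume that $f\ne0$. Given $X\in\X$ with strategy $\gamma$, use the bounded strategies $\gamma_nI_{\{\max_{j\le n}|\gamma_j|\le k\}}$. Their wealth processes are stopped versions of $X$, so they are non-negative, and they converge to $X$ as $k\to\infty$. Fatou's lemma gives $v\le v_\infty$.

By (\ref{easy}), $v_\infty\le\inf_{g\in\mathscr G}\|g-f\|_1$. If $v<\infty$, then (J) holds, and Corollary \ref{cor} gives $g\in\mathscr G$ with $\E g\le\E f+v+\varepsilon$ for any $\varepsilon>0$. So all three quantities coincide. By the proof of the corollary they equal $\E\beta_0-\E f$, whether finite or not. $\square$

\section{Examples}

Example 7.1 shows that the class (D) condition cannot be dropped from Theorem \ref{t3}(b). Example 7.2 evaluates the criterion and the best constant in continuous time.

{\bf Example 7.1.} Let $\Omega=\{1,2,\dots\}\times\{0,1\}$, let $\PP\{(n,i)\}=2^{-n-1}$, and put $\tau(n,i)=n$. Let $\F_n$ be generated by the points $(j,i)$ with $j\le n$. Take $f=1$, $S_0=0$ and
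$$\Delta S_n=2^{-n}I_{\{(n,1)\}}-4^{-n}I_{\{\tau>n\}}.$$
Then $|S|\le1$. A measure $\Q$ is a martingale measure if and only if $\Q(\tau>n)=2^n\Q\{(n,1)\}$ for all $n\ge1$. An equivalent one is given by $\Q\{(n,1)\}=8^{-n}$ and $\Q\{(n,0)\}=3\cdot4^{-n}-8^{-n}$.

Put $m_n=1+3\cdot2^{-n}$. Let $Z_n$ be the density of the measure on $\F_n$ that gives mass $m_n$ to $\{\tau>n\}$ and, for $j\le n$, gives
$$2^{-j}m_j\ \text{ to }(j,1),\qquad m_{j-1}-m_j-2^{-j}m_j=2^{-j}(2-3\cdot2^{-j})\ \text{ to }(j,0).$$
Then $Z$ and $ZS$ are martingales, $Z\ge1$ and $Z_0=4$. Hence $v\le3$. By Corollary 1 of \cite{RokSch}, some finitely additive measure dominates $\PP$ and is non-positive on all bounded gains of admissible strategies.

However, no integrable $g\ge1$ is orthogonal to all $\Delta S_n$. Such a $g$ would satisfy
$$\E(gI_{\{\tau>n\}})=2^n\E(gI_{\{(n,1)\}})\ge1/2,$$
although $\PP(\tau>n)\to0$. This agrees with Theorem \ref{t3}: the gain $4^n\Delta S_n\ge-1$ has mean $1/2-2^{-n}$ and is negative with probability $2^{-n}$, so $w(0+)\ge1/2$.

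Thus the question at the end of \cite{RokSch} has a positive answer for a single bounded asset. Placing the dates at $1-2^{-n}$ gives the same example on the finite horizon $[0,1]$.

{\bf Example 7.2.} Let $S$ be a L\'evy process on $[0,T]$ that satisfies NFLVR and has a finite mean $\E S_t=bt$. Let $\Sigma$ be the support of its L\'evy measure. Take $f=1$ and put
$$\kappa=\sup\{(h,b):\ 1+(h,x)\ge0\ \text{for all }x\in\Sigma\}.$$
Investing a constant proportion $h$ from this set over $(t,T]$ gives expected wealth $e^{(h,b)(T-t)}$. So $v=\infty$ if $\kappa=\infty$.

Let $\kappa<\infty$. Any $X=1+H\cdot S\in\X$ satisfies $X_-+(H,x)\ge0$ for all $x\in\Sigma$, $\PP\otimes dt$-a.e. Hence $(H,b)\le\kappa X_-$. Then $e^{-\kappa t}X_t$ is a non-negative $\sigma$-supermartingale, and so a supermartingale \cite{Kal}. It follows that $\beta_t=e^{\kappa(T-t)}$. This process is of class (D), and it satisfies (J) because $S$ is special.

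By Theorem \ref{t3}, an equivalent $\sigma$-martingale measure with density bounded away from zero exists if and only if $\kappa<\infty$. The supremum of the possible lower bounds is $e^{-\kappa T}$. For $d=1$ and $b>0$ the condition says that $S$ has negative jumps, whatever its Brownian part may be.

\begin{thebibliography}{99}
\bibitem{AS} {\it Ansel J.-P., Stricker C.} Couverture des actifs contingents et prix maximum. --- Ann. Inst. H. Poincar\'e Probab. Statist., 1994, v. 30, p. 303--315.
\bibitem{BL} {\it Bernardo A.E., Ledoit O.} Gain, loss, and asset pricing. --- J. Polit. Econ., 2000, v. 108, p. 144--172.
\bibitem{BP} {\it Biagini S., P{\i}nar M.\c C.} The best gain-loss ratio is a poor performance measure. --- arXiv:1209.6439.
\bibitem{DMW} {\it Dalang R.C., Morton A., Willinger W.} Equivalent martingale measures and no-arbitrage in stochastic securities market models. --- Stoch. Stoch. Rep., 1990, v. 29, p. 185--201.
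\bibitem{DS98} {\it Delbaen F., Schachermayer W.} The fundamental theorem of asset pricing for unbounded stochastic processes. --- Math. Ann., 1998, v. 312, p. 215--250.
\bibitem{DS06} {\it Delbaen F., Schachermayer W.} The mathematics of arbitrage. Berlin: Springer, 2006.
\bibitem{IP} {\it Imkeller P., Perkowski N.} The existence of dominating local martingale measures. --- arXiv:1111.3885.
\bibitem{JS98} {\it Jacod J., Shiryaev A.N.} Local martingales and the fundamental asset pricing theorems in the discrete-time case. --- Finance Stoch., 1998, v. 2, p. 259--273.
\bibitem{JS} {\it Jacod J., Shiryaev A.N.} Limit theorems for stochastic processes. 2nd edn. Berlin: Springer, 2003.
\bibitem{KKS} {\it Kabanov Yu., Kardaras C., Song S.} No arbitrage and local martingale deflators. --- arXiv:1501.04363.
\bibitem{Kal} {\it Kallsen J.} $\sigma$-localization and $\sigma$-martingales. --- Theory Probab. Appl., 2004, v. 48, p. 152--163.
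\bibitem{KS} {\it Kramkov D., Schachermayer W.} The asymptotic elasticity of utility functions and optimal investment in incomplete markets. --- Ann. Appl. Probab., 1999, v. 9, p. 904--950.
\bibitem{KW} {\it Kramkov D., Weston K.} Muckenhoupt's $(A_p)$ condition and the existence of the optimal martingale measure. --- arXiv:1507.05865.
\bibitem{Lei} {\it Leitner J.} Optimal portfolios with lower partial moment constraints and LPM-risk-optimal martingale measures. --- Math. Finance, 2008, v. 18, p. 317--331.
\bibitem{PP} {\it Pennanen T., Perkki\"o A.-P.} Dynamic programming in convex stochastic optimization. --- arXiv:2203.17107.
\bibitem{RS05} {\it R\'asonyi M., Stettner L.} On utility maximization in discrete-time financial market models. --- Ann. Appl. Probab., 2005, v. 15, p. 1367--1395.
\bibitem{Roc} {\it Rockafellar R.T.} Convex analysis. Princeton: Princeton Univ. Press, 1970.
\bibitem{Rok} {\it Rokhlin D.B.} Lower bounds of martingale measure densities in the Dalang-Morton-Willinger theorem. --- arXiv:0804.1761 (whose numbering we follow); journal version: Theory Probab. Appl., 2010, v. 54, p. 447--465.
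\bibitem{RokSch} {\it Rokhlin D., Schachermayer W.} A note on lower bounds of martingale measure densities. --- Illinois J. Math., 2006, v. 50, p. 815--824.
\bibitem{SC} {\it Shiryaev A.N., Cherny A.S.} Vector stochastic integrals and the fundamental theorems of asset pricing. --- Proc. Steklov Inst. Math., 2002, v. 237, p. 6--49.
\bibitem{TS} {\it Takaoka K., Schweizer M.} A note on the condition of no unbounded profit with bounded risk. --- Finance Stoch., 2014, v. 18, p. 393--405.
\bibitem{Zit} {\it \v Zitkovi\'c G.} A filtered version of the bipolar theorem of Brannath and Schachermayer. --- J. Theoret. Probab., 2002, v. 15, p. 41--61.
\end{thebibliography}
\end{document}
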